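\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Field}{{\mathbb F_2}}
\newcommand{\co}{\colon}
\newcommand{\bdy}{\partial}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\cM}{\mathcal M}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\oDelta}{\mathring{\Delta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{convention}[equation]{Convention}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
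\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[Equivariant Floer homology and general position]
{Invariance of equivariant Floer homology via general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hendricks-Lipshitz-Sarkar used homotopy coherent diagrams to prove
  that Seidel-Smith's Floer complex is unchanged, up to
  quasi-isomorphism over $\Field[\ZZ/2]$, by Hamiltonian isotopies
  through invariant Lagrangians. We give a short, direct proof. The
  affine simplices of Hamiltonian perturbations over which the
  continuation equation is regular span an acyclic complex, because
  any finitely many of them can be coned off to a generic point.
  Counting solutions over these simplices gives the quasi-isomorphism.
  The argument works for every finite group and needs no gradings.
\end{abstract}

\maketitle
\tableofcontents

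\section{Introduction}\label{sec:intro}

An involution of a space $X$ makes the singular chain complex of $X$
into a complex over the group ring $\Field[\ZZ/2]$. The Borel
cohomology $H^*_{\ZZ/2}(X)$ and the spectral sequence
$H^*(X)\otimes\Field[\theta]\Rightarrow H^*_{\ZZ/2}(X)$ can both be
read off from the quasi-isomorphism type of this complex. The same
recipe applies to any complex over $\Field[\ZZ/2]$, whether or not it
comes from a space.

Seidel-Smith obtained such complexes from Floer theory~\cite{SS10}.
Suppose that $\tau$ is a symplectic involution of $M$ preserving two
Lagrangians $L_0$ and $L_1$. Under a topological condition on the
fixed set, they move the $L_i$ by an equivariant isotopy until some
$\tau$-invariant family of almost complex structures achieves
transversality. Then $\tau$ acts on the resulting Floer complex
$\CF(L_0,L_1)$ by a chain map, so there is an equivariant Floer
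cohomology $\HF_{\ZZ/2}(L_0,L_1)$. Hendricks-Lipshitz-Sarkar showed
that the choices made along the way do not
matter~\cite[Theorem~1.1]{HLS16}. The purpose of this paper is to give
a simpler proof of their result:

\begin{theorem}\label{thm:main}
  Up to quasi-isomorphism over $\Field[\ZZ/2]$, the complex
  $\CF(L_0,L_1)$ depends only on the class of $(L_0,L_1)$ under
  Hamiltonian isotopy through $\tau$-invariant Lagrangians. Hence the
  same holds, up to isomorphism, for $\HF_{\ZZ/2}(L_0,L_1)$ and for
  the spectral sequence
  $\HF^*(L_0,L_1)\otimes\Field[\theta]\Rightarrow\HF_{\ZZ/2}(L_0,L_1)$.
\end{theorem}

As in~\cite{HLS16}, the ambient manifold is fixed and isotopies are
compactly supported. We will actually compare any two Floer complexes
defined by invariant data, for any finite group; see
Theorem~\ref{thm:general}. Our hypotheses are those of~\cite{HLS16},
except that we do not need their assumption on Maslov indices.

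One cannot simply use an equivariant continuation map: there may be no
equivariant quasi-isomorphism from the first complex to the second
(Example~\ref{eg:circle}). The proof in~\cite{HLS16} gets around this
by constructing a second equivariant theory, as the homotopy colimit of
a coherent diagram coming from a topological category of broken paths
of almost complex structures. That theory is shown to be invariant,
and is then identified with Seidel-Smith's.

We compare the two given complexes $C^-$ and $C^+$ directly. The
Hamiltonian perturbations of the continuation equation from $C^-$ to
$C^+$ form a vector space. Say that a tuple $(K_0,\dots,K_n)$ of
perturbations is \emph{in general position} if the equation is regular
over the affine simplex with these vertices and over each of its faces.
Let $E$ be the chain complex spanned by \emph{all} such tuples. The
group acts on $E$, since a symmetry takes regular families to regular
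families. By the Sard-Smale theorem any cycle can be coned off to a
generic vertex, so $E$ has the homology of a point. The augmentation of
$E$ and the count of rigid solutions then give equivariant
quasi-isomorphisms
\begin{equation}\label{eq:roof}
  C^-\xleftarrow{\ \epsilon\otimes\Id\ }E\otimes C^-
  \xrightarrow{\ \Phi\ }C^+.
\end{equation}
No second Floer theory is constructed. Perturbations are never
concatenated, so there are no coherence conditions. No equivariant
family is chosen, so there is no induction over cells and no relative
transversality. The analytic input is that of ordinary,
non-equivariant Floer theory.

\textbf{Additional context.} The idea of replacing an invariant choice
by a contractible family of non-invariant ones goes back at least to
Steenrod's cup-$i$ products~\cite{Ste47}. In Floer theory it underlies
both~\cite{HLS16,HLS20} and the approach of Seidel-Smith and Seidel,
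who couple the Floer equation to a gradient flow on
$\RR P^\infty$~\cite{SS10,Sei15}. These are the works closest to ours.
In particular, a diagram of the shape~\eqref{eq:roof}, with a free
resolution in place of $E$, is implicit in~\cite[Section~4]{HLS16}.
Maps obtained by counting continuation solutions in families are
familiar from Hutchings's work~\cite{Hut08}. Complexes of tuples in
general position, and the cone argument for their acyclicity, are
borrowed from the homology of linear groups (see, e.g.,~\cite{NS90}).
What we add is the use of such a complex, built on the space of
Hamiltonians, in place of the inductively chosen families.

Other constructions of equivariant Lagrangian Floer homology use
Kuranishi structures~\cite{CH17,BH21}, a blow-up along the fixed
set~\cite{Lar19}, or quilts and cotangent bundles of approximations to
$EG$~\cite{Caz24}. Like the constructions above, these apply even when
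no invariant data achieves transversality. We do not address that
situation, or the other results of~\cite{HLS16}.

\textbf{Organization.} Section~\ref{sec:background} contains the small
amount of algebra that we need. We construct the
diagram~\eqref{eq:roof} in Section~\ref{sec:roof}, and deduce
Theorem~\ref{thm:main} in Section~\ref{sec:isotopy}.
Appendix~\ref{app:example} illustrates the construction on the
cylinder. All coefficients are in $\Field$.

\section{Background on complexes with a group action}\label{sec:background}

By a \emph{complex} we mean an $\Field$-vector space with an
endomorphism $\bdy$ of square zero; it need not be graded. A complex
over $\Field[G]$ is one on which the group $G$ acts by chain maps. Two
of these are \emph{quasi-isomorphic over $\Field[G]$} if they are
joined by a zigzag of equivariant chain maps which induce isomorphisms
on homology.

Let $C$ be a complex over $\Field[\ZZ/2]$, where $\ZZ/2=\{1,\tau\}$,
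and let $(C^*,d)$ be its dual. The \emph{equivariant cohomology} of $C$
is the homology of
\begin{equation}\label{eq:borel}
  \bigl(C^*[[\theta]],\ d+\theta(1+\tau^*)\bigr).
\end{equation}
Filtering by powers of $\theta$ gives a spectral sequence with
$E_1$-page $H^*(C)\otimes\Field[\theta]$. If $C$ is $\ZZ$-graded and
bounded below, we give $\theta$ degree $1$ and work one degree at a
time. Then only polynomials in $\theta$ occur, and the equivariant
cohomology is $\Ext_{\Field[\ZZ/2]}(C,\Field)$. The following is well
known.

\begin{lemma}\label{lem:algebra}
  A quasi-isomorphism $f$ of complexes over $\Field[\ZZ/2]$ induces
  $\theta$-linear isomorphisms on equivariant cohomology and on the
  pages $E_r$, $r\geq1$, of the spectral sequence.
\end{lemma}
\begin{proof}
  Since $\Field$ is a field, the dual map $f^*$ is a
  quasi-isomorphism. So the induced map of
  complexes~\eqref{eq:borel} is an isomorphism on the $E_1$-page, and
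  hence on later pages. Its mapping cone is $(D[[\theta]],\delta)$,
  where $(D,d)$ is the acyclic cone of $f^*$ and
  $\delta\equiv d\pmod\theta$. If a cycle $z$ is divisible by
  $\theta^k$ then its $\theta^k$-coefficient has the form $dw_k$, and
  $z+\delta(\theta^kw_k)$ is a cycle divisible by $\theta^{k+1}$.
  Iterating gives $z=\delta(\sum_k\theta^kw_k)$, so the cone is acyclic.
\end{proof}

\section{Equivariant quasi-isomorphisms via non-equivariant Hamiltonians}
\label{sec:roof}

\subsection{Hypotheses and statements}\label{sec:hyps}
Let $L_0$ and $L_1$ be Lagrangians in a symplectic manifold
$(M,\omega)$, and let $Z=\RR\times[0,1]$, with coordinates $(s,t)$.
Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=dH$.

\begin{convention}
  We fix a set $\eta$ of components of the space of paths from $L_0$
  to $L_1$, and consider only paths in these components.
\end{convention}

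\begin{hypothesis}\label{hyp:main}
  We assume the following.
  \begin{enumerate}[label=(H-\arabic*)]
  \item\label{item:area} Every loop of paths in $\eta$, viewed as a map
    $S^1\times[0,1]\to M$, has symplectic area zero.
  \item\label{item:convex} Either $M$ is compact, or it is convex at
    infinity. Either the $L_i$ are compact, or $M$ has finite type and,
    outside a compact set, the $L_i$ are conical and disjoint.
  \item A finite group $G$ acts symplectically on $M$, preserving
    $L_0$, $L_1$, and $\eta$.
  \end{enumerate}
\end{hypothesis}

Condition~\ref{item:area} holds for exact Lagrangians, by Stokes's
theorem. If the Maslov index also vanishes on loops of paths in $\eta$,
as is assumed in~\cite[Section~3.1]{HLS16}, we say that we are in the
\emph{graded case}. Almost complex structures are always compatible
with $\omega$ and, as usual, agree outside a compact set with the one
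for which $M$ is convex.

A \emph{Floer datum} is a pair $(H,J)$ consisting of a compactly
supported Hamiltonian $H_t$ and a family of almost complex structures
$J_t$, $t\in[0,1]$. Its \emph{chords} are the flow lines
$[0,1]\to M$ of $X_H$ from $L_0$ to $L_1$. Its \emph{trajectories} from
a chord $x$ to a chord $y$ are the maps $u\co Z\to M$ with
\begin{equation}\label{eq:floer}
  \bdy_su+J(\bdy_tu-X_H)=0,\qquad u(s,i)\in L_i,\qquad
  u(-\infty,\cdot)=x,\quad u(+\infty,\cdot)=y.
\end{equation}
Write $D_u$ for the linearization of this equation and $\mu(u)$ for its
index. Call $(H,J)$ \emph{regular} if its chords are nondegenerate (so
there are finitely many) and $D_u$ is surjective whenever
$\mu(u)\leq1$. In that case non-constant trajectories have
$\mu(u)\geq1$, since $\bdy_su\in\ker D_u$. Counting index~$1$
trajectories modulo translation defines the Floer complex
$\CF(L_0,L_1;H,J)$. If $(H,J)$ is also $G$-invariant then this is a
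complex over $\Field[G]$. When $H=0$ we omit it from the notation; the
existence of an invariant regular $J$ is the equivariant transversality
hypothesis of~\cite[Section~4]{HLS16}.

Here is the precise form of the main result.

\begin{theorem}\label{thm:general}
  Assume Hypothesis~\ref{hyp:main}. For $i=0,1$, let $L_i'$ be obtained
  from $L_i$ by a compactly supported Hamiltonian isotopy through
  $G$-invariant Lagrangians, and carry $\eta$ along the isotopies. Let
  $J$ and $J'$ be $G$-invariant, and regular for $(L_0,L_1)$ and
  $(L_0',L_1')$ respectively. Then $\CF(L_0,L_1;J)$ and
  $\CF(L_0',L_1';J')$ are quasi-isomorphic over $\Field[G]$. In the
  graded case, they are quasi-isomorphic through graded, bounded-below
  complexes.
\end{theorem}

In Section~\ref{sec:isotopy}, a change of variables will reduce this to
the next statement, whose proof occupies the rest of this section.

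\begin{proposition}\label{prop:roof}
  Assume Hypothesis~\ref{hyp:main}, and let $(H^-,J^-)$ and
  $(H^+,J^+)$ be $G$-invariant regular Floer data. Then the complexes
  $C^\pm=\CF(L_0,L_1;H^\pm,J^\pm)$ are quasi-isomorphic over
  $\Field[G]$, through graded, bounded-below complexes in the graded
  case.
\end{proposition}

\subsection{The space of perturbations}\label{sec:perturb}
Choose a smooth function $\beta\co\RR\to[0,1]$ with $\beta(s)=0$ for
$s\leq0$ and $\beta(s)=1$ for $s\geq1$. Let
$H_{s,t}=(1-\beta(s))H^-_t+\beta(s)H^+_t$. Interpolate in the same way
between the metrics $\omega(\cdot,J^\pm_t\cdot)$, and let $J_{s,t}$ be
the compatible almost complex structure obtained from the resulting
metric by polar decomposition. Both $H_{s,t}$ and $J_{s,t}$ are
$G$-invariant.

Given a smooth function $K\co Z\times M\to\RR$ with compact support in
$[0,1]^2\times M$, a \emph{$K$-solution} is a solution of the
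continuation equation
\begin{equation}\label{eq:cont}
  \bdy_su+J_{s,t}\bigl(\bdy_tu-X_{H_{s,t}+K_{s,t}}\bigr)=0,
  \qquad u(s,i)\in L_i,
\end{equation}
running from a chord $x$ of $H^-$ to a chord $y$ of $H^+$. Its energy is
\[
  \int_Z|\bdy_su|^2=\int_Zu^*\omega
  +\int_0^1\bigl(H^+_t(y(t))-H^-_t(x(t))\bigr)\,dt
  -\int_Z\bigl(\bdy_s(H+K)\bigr)(u).
\]
By~\ref{item:area}, the first term on the right depends only on $x$ and
$y$, so the energy is bounded in terms of $\|K\|_{C^1}$.
Condition~\ref{item:area} also excludes bubbling, since attaching a
sphere or disk bubble to a constant loop of paths would give a loop of
positive area. So the following standard facts apply. None of them
involves the group. See~\cite{Flo88a,Flo89,Oh93}
and~\cite[Sections~8 and~9]{Sei08}, and~\cite[Section~5]{KS02} for the
use of~\ref{item:convex}.

\begin{enumerate}[label=(F-\arabic*)]
\item\label{item:max} \emph{Maximum principle.} As $K$ ranges over the
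  functions supported in a given compact set, the images of all
  $K$-solutions lie in a single compact subset of $M$.
\item\label{item:compact} \emph{Compactness.} Suppose that $K_j\to K$
  in $C^\infty$, with supports in a fixed compact set, and that $u_j$
  is a $K_j$-solution of index $\mu$. Then a subsequence converges to
  a broken strip, made of one $K$-solution and finitely many (perhaps
  no) non-constant trajectories of $(H^\pm,J^\pm)$, whose indices add
  up to $\mu$.
\item\label{item:glue} \emph{Gluing.} Let $K$ vary in a smooth,
  finite-dimensional family whose moduli space is transversely cut
  out. A broken strip made of a rigid element of this moduli space and
  one index $1$ trajectory is the limit of exactly one end of the
  one-dimensional part of the moduli space.
\item\label{item:cont} \emph{Ordinary invariance.} If $D_u$ is
  surjective for all $K$-solutions $u$, then the continuation map
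  $C^-\to C^+$, which counts those of index $0$, is a quasi-isomorphism
  over $\Field$.
\end{enumerate}
(Fact~\ref{item:cont} and the identity $\bdy^2=0$ are often stated for
data which achieve transversality in every index. A small,
non-invariant change of the almost complex structures arranges this,
and by compactness and the implicit function theorem it does not alter
the counts of rigid solutions.)

Using~\ref{item:max}, fix a $G$-invariant, relatively compact open set
$U\subset M$ which contains the images of all $0$-solutions. Let
$Q=(0,1)^2\subset Z$. Following Floer~\cite{Flo88b}, let $V$ be the
completion of the space of those $K\in C^\infty_c(Q\times U)$ for which
the norm $\sum_j\varepsilon_j\|K\|_{C^j}$ is finite. Here the $C^j$
norms come from a $G$-invariant metric, and the $\varepsilon_j>0$
decrease so quickly that these $K$ are $C^1$-dense in
$C^\infty_c(Q\times U)$. Then $V$ is a separable Banach space of smooth
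functions on $Z\times M$ which vanish, with all their derivatives,
outside $Q\times U$. The group acts linearly on $V$ by
$gK=K\circ g^{-1}$. Let
\[
  \cM=\{(K,u)\mid K\in V,\ u\text{ is a $K$-solution}\},
\]
and let $\pi\co\cM\to V$ be the projection. We include the usual proof
of the next lemma (compare~\cite{FHS95}), to confirm that $V$ is large
enough.

\begin{lemma}\label{lem:universal}
  The space $\cM$ is a separable Banach manifold, and $\pi$ is a smooth
  Fredholm map. At $(K,u)$, the kernel and cokernel of $d\pi$ are
  naturally isomorphic to those of $D_u$.
\end{lemma}
\begin{proof}
  Fix $p>2$. By the implicit function theorem, it is enough to show
  that the linearization of Equation~\eqref{eq:cont} in both variables,
  \[
    V\oplus W^{1,p}\to L^p,\qquad (k,\xi)\mapsto D_u\xi-JX_k(u),
  \]
  is onto. Its image is closed because $D_u$ is Fredholm. Suppose that
  $\zeta$ annihilates the image. Then $D_u^*\zeta=0$, so $\zeta$ is
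  smooth. Further, $\int_Zdk_{s,t}(\zeta)\,ds\,dt=0$ for all $k\in V$,
  and hence for all $k\in C^\infty_c(Q\times U)$. Since $k$ may depend
  on $(s,t)$, this forces $\zeta$ to vanish on the open set
  $Q\cap u^{-1}(U)$. This set is not empty: otherwise $X_K$ would
  vanish along $u$, so $u$ would be a $0$-solution and would lie in $U$
  after all. By unique continuation, $\zeta=0$.
\end{proof}

\subsection{Simplices in general position}\label{sec:simplices}
Let $\Delta^n$ be the standard simplex, with barycentric coordinates
$\lambda=(\lambda_0,\dots,\lambda_n)$, and let $\oDelta^n$ be the part
where all of the $\lambda_i$ are positive.

\begin{definition}
  A tuple $\sigma=(K_0,\dots,K_n)$ of elements of $V$ is
  \emph{transverse} if $0$ is a regular value of the map
  \begin{equation}\label{eq:family}
    \oDelta^n\times\cM\to V,\qquad
    (\lambda,m)\mapsto\pi(m)-\sum_{i=0}^n\lambda_iK_i.
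  \end{equation}
  It is \emph{in general position} if all of its non-empty subtuples,
  including $\sigma$ itself, are transverse.
\end{definition}

The zero set $\cM(\sigma)$ of the map~\eqref{eq:family} consists of the
pairs $(\lambda,u)$ where $\lambda\in\oDelta^n$ and $u$ is a
$(\sum\lambda_iK_i)$-solution. By Lemma~\ref{lem:universal}, $\sigma$
is transverse exactly when this moduli space is transversely cut out in
the usual sense. In that case $\cM(\sigma)$ is a manifold, of dimension
$\mu(u)+n$ near $(\lambda,u)$.

Let $E_n$ be the $\Field$-vector space with basis the $(n+1)$-tuples in
general position. Let $\bdy_i\sigma$ be the result of deleting $K_i$
from $\sigma$, and set $\bdy\sigma=\sum_i\bdy_i\sigma$ if $n>0$ and
$\bdy\sigma=0$ if $n=0$. This makes $E=\bigoplus_{n\geq0}E_n$ a graded
complex. There is a chain map $\epsilon\co E\to\Field$ sending each
$1$-tuple to $1$ and longer tuples to $0$.

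Since $H_{s,t}$ and $J_{s,t}$ are invariant, $G$ acts on $\cM$ by
$g(K,u)=(gK,g\circ u)$, and $\pi$ is equivariant. So, if $\sigma$ is
transverse then so is $g\sigma=(gK_0,\dots,gK_n)$, and
\begin{equation}\label{eq:symmetry}
  \cM(\sigma)\cong\cM(g\sigma)\qquad\text{via}\qquad
  (\lambda,u)\mapsto(\lambda,g\circ u).
\end{equation}
In particular, $E$ is a complex over $\Field[G]$ and $\epsilon$ is
equivariant.

\begin{lemma}\label{lem:acyclic}
  The map $\epsilon\co E\to\Field$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
  Given any tuple $\rho=(K_1,\dots,K_n)$, possibly empty, consider the
  Fredholm map
  \[
    F\co\oDelta^n\times\cM\to V,\qquad
    F(\lambda,m)=\frac1{\lambda_0}
    \Bigl(\pi(m)-\sum_{i=1}^n\lambda_iK_i\Bigr).
  \]
  For the tuple $K*\rho=(K,K_1,\dots,K_n)$, the map~\eqref{eq:family}
  is $\lambda_0(F-K)$. So $K*\rho$ is transverse if and only if $K$ is
  a regular value of $F$. The regular values of a smooth Fredholm map
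  between separable Banach manifolds form a residual set~\cite{Sma65}.
  Hence, given finitely many tuples $\rho$, there is a $K$ for which
  all of the $K*\rho$ are transverse.

  Now let $z$ be a cycle in the augmented complex
  $\cdots\to E_1\to E_0\to\Field\to0$, where we regard $\Field$ as
  spanned by the empty tuple. Choose $K$ so that $K*\rho$ is transverse
  for every subtuple $\rho$ of every tuple occurring in $z$. Then the
  tuples in $K*z$ are in general position, and
  $\bdy(K*z)=z+K*\bdy z=z$. So the augmented complex is exact.
\end{proof}

\subsection{Building the quasi-isomorphism}\label{sec:build}
For an $(n+1)$-tuple $\sigma$ in general position, let
$\cM^d(\sigma;x,y)$ be the part of $\cM(\sigma)$ where $u$ runs from
$x$ to $y$ and $\mu(u)+n=d$. Define
\[
  \Phi\co E\otimes C^-\to C^+,\qquad
  \Phi(\sigma\otimes x)=\sum_y\#\cM^0(\sigma;x,y)\,y.
\]

\begin{lemma}\label{lem:chain}
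  The sets $\cM^0(\sigma;x,y)$ are finite, and $\Phi$ is a chain map.
\end{lemma}
\begin{proof}
  Consider a sequence $(\lambda^j,u_j)$ in $\cM^d(\sigma;x,y)$. After
  passing to a subsequence, the $\lambda^j$ converge to an interior
  point of some face of $\Delta^n$. Let $c\geq0$ be the codimension of
  this face and $\rho$ the corresponding subtuple.
  By~\ref{item:compact}, we may also assume that the $u_j$ converge to
  an element of $\cM(\rho)$ together with $b\geq0$ non-constant
  trajectories. Each trajectory has index at least $1$, so this element
  lies in a component of $\cM(\rho)$ of dimension at most $d-c-b$.
  Since $\rho$ is transverse, it follows that
  \[
    b+c\leq d.
  \]

  If $d=0$ then $b=c=0$, so $\cM^0(\sigma;x,y)$ is compact, and hence
  finite. If $d=1$ and the limit is not in $\cM^1(\sigma;x,y)$, there
  are two possibilities.
  \begin{itemize}
  \item $b=1$ and $c=0$. The limit is a rigid element of $\cM(\sigma)$
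    preceded or followed by an index $1$ trajectory.
    By~\ref{item:glue}, each such pair accounts for exactly one end.
  \item $b=0$ and $c=1$. The limit is a point of
    $\cM^0(\bdy_i\sigma;x,y)$ for some $i$. The
    formula~\eqref{eq:family} extends smoothly across the face
    $\lambda_i=0$, and at this point its derivative along
    $\{\lambda_i=0\}\times\cM$ is surjective of index $0$, hence
    invertible. So the nearby zeros form an arc parameterized by
    $\lambda_i$. Again, each such point accounts for exactly one end.
  \end{itemize}
  Thus $\cM^1(\sigma;x,y)$ is the interior of a compact $1$-manifold.
  Counting its boundary points modulo $2$ gives
  \[
    \bdy\Phi(\sigma\otimes x)+\Phi(\sigma\otimes\bdy x)
    +\Phi(\bdy\sigma\otimes x)=0.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:roof}]
  Let $G$ act diagonally on $E\otimes C^-$. Then $\epsilon\otimes\Id$
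  is equivariant, and so is $\Phi$, by Formula~\eqref{eq:symmetry}. It
  remains to check that these two maps induce isomorphisms on homology,
  and for this we may forget the action.

  Choose a transverse $1$-tuple $(K)$. By Lemma~\ref{lem:acyclic}, such
  a tuple exists and $\epsilon$ is a homotopy equivalence of complexes
  of vector spaces, with homotopy inverse $1\mapsto(K)$. Hence
  $\epsilon\otimes\Id$ is a homotopy equivalence, with homotopy inverse
  $\iota(x)=(K)\otimes x$. The composition $\Phi\circ\iota$ is the
  ordinary continuation map defined by $K$, which is a
  quasi-isomorphism by~\ref{item:cont}. So $\Phi$ is a
  quasi-isomorphism as well.

  In the graded case, we can grade the chords of $H^-$ and $H^+$
  simultaneously so that $\mu(u)=\gr(x)-\gr(y)$ for every strip $u$
  from $x$ to $y$. This grading is unique up to a shift on each
  component in $\eta$. A finite group cannot act by non-trivial shifts,
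  so we may take the grading to be $G$-invariant. The condition
  $\mu(u)+n=0$ then says that $\Phi$ has degree $0$.
\end{proof}

\section{Isotopy invariance via invariant Hamiltonians}\label{sec:isotopy}

To finish, we trade an isotopy of the Lagrangians for a Hamiltonian
term in the Floer equation. This change of variables is standard; we
only need to see that it can be made equivariant.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Let $\phi_i^r$, $r\in[0,1]$, be the isotopy taking $L_i$ to $L_i'$,
  let $h_i^r$ be its compactly supported Hamiltonian, and let
  $L_i^r=\phi_i^r(L_i)$. For $g\in G$, the Hamiltonian $h_i^r\circ g$
  generates $g^{-1}\phi_i^rg$. Since $L_i$ and $L_i^r$ are invariant,
  this isotopy also takes $L_i$ to $L_i^r$. A Hamiltonian $h^r$ has
  this property if and only if $\bdy_r+X_{h^r}$ is tangent to
  $\bigcup_r\{r\}\times L_i^r$, which is a convex condition. So, by
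  averaging $h_i^r$ over $G$, we may assume that the $\phi_i^r$ commute
  with $G$.

  Let $\psi_t=\phi_0^{1-t}\circ\phi_1^t$, so that $\psi_0(L_0)=L_0'$
  and $\psi_1(L_1)=L_1'$. The path $t\mapsto\psi_t^{-1}$ is generated
  by a compactly supported, $G$-invariant Hamiltonian $H^+_t$. Let
  $J_t^+=\psi_t^*J_t'$. Sending $p$ to the path
  $t\mapsto\psi_t^{-1}(p)$ identifies the points of $L_0'\cap L_1'$
  with the chords of $H^+$. This respects $\eta$: if $\gamma$ runs from
  $L_0$ to $L_1$ then $t\mapsto\phi_0^{r(1-t)}\phi_1^{rt}(\gamma(t))$
  runs from $L_0^r$ to $L_1^r$. Similarly, the substitution
  $u(s,t)=\psi_t^{-1}(u'(s,t))$ identifies the $J'$-holomorphic strips
  $u'$ for $(L_0',L_1')$ with the trajectories $u$ of $(H^+,J^+)$, and
  identifies their linearized operators. Hence $(H^+,J^+)$ is an
  invariant regular Floer datum, and
  \[
    \CF(L_0',L_1';J')\cong\CF(L_0,L_1;H^+,J^+)
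  \]
  as complexes over $\Field[G]$. Now apply
  Proposition~\ref{prop:roof} with $(H^-,J^-)=(0,J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Seidel-Smith's exactness and convexity assumptions imply
  Hypothesis~\ref{hyp:main}, with $G=\ZZ/2$. (Any stabilizing factor
  $\CC^k$ is regarded as part of $M$.) By definition, their complex is
  the Floer complex of a pair equivariantly isotopic to $(L_0,L_1)$,
  with respect to an invariant regular $J$. So, two sets of choices,
  made either for one pair or for two pairs which are isotopic through
  invariant Lagrangians, give complexes to which
  Theorem~\ref{thm:general} applies. This proves the first statement.
  The second then follows from Lemma~\ref{lem:algebra}.
\end{proof}

\appendix
\section{An instructive example}\label{app:example}

This appendix is not used in the proofs. It shows why a single
equivariant continuation map is not enough, and what $\Phi$ provides
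instead.

\begin{example}\label{eg:circle}
  Let $M=T^*S^1$, let $\tau(q,p)=(-q,-p)$, and let $L_0$ be the zero
  section. The graphs of the differentials of even functions $f(q)$ are
  $\tau$-invariant, and any two are Hamiltonian isotopic through such
  graphs. If $f$ is Morse then, with a suitable sign convention, the
  Floer complex of $L_0$ and the graph of $df$ is the Morse complex of
  $f$.

  For $f=\cos q$ we get a complex $C^-$ with zero differential and two
  $\tau$-fixed generators $x_0$ and $x_1$, in degrees $0$ and $1$. For
  $f=\cos2q$ we get a complex $C^+$ with fixed generators $a$ and $b$
  in degree $1$, generators $c$ and $\tau c$ in degree $0$, and
  \[
    \bdy a=\bdy b=c+\tau c.
  \]
  A graded quasi-isomorphism $C^-\to C^+$ must send $x_0$ to $c$ or to
  $\tau c$, so it cannot be equivariant. In particular, if $(K)$ is
  transverse then $K$ is not invariant, and the continuation maps for
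  $K$ and $\tau K$ send $x_0$ to different generators. By
  Lemma~\ref{lem:acyclic} there is an $e\in E_1$ with
  $\bdy e=(K)+(\tau K)$. The discrepancy $c+\tau c$ is the boundary of
  $\Phi(e\otimes x_0)$, which is therefore either $a$ or $b$.
\end{example}

\end{document}
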